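\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\providecommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher Lelong numbers by local arguments]{Higher Lelong numbers by local arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, in full generality, of the two main theorems of Kim and Rashkovskii on plurisubharmonic functions in the Cegrell class. The reversed Alexandrov-Fenchel inequality for mixed Monge-Amp\`ere masses is obtained from Stokes' formula for smooth forms and one explicit test function. Demailly's conjecture on higher Lelong numbers of toric functions is obtained from the mean value inequality and the upper semicontinuity of point masses, without indicators, multiplier ideals or convex geometry.
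\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\CC^n$, $n\ge 2$. To plurisubharmonic (psh) functions $u_1,\ldots,u_n$ in the Cegrell class $\EE$ near the origin, one attaches the mixed Monge-Amp\`ere mass
$$ M(u_1,\ldots,u_n)=\int_{\{0\}} dd^cu_1\wedge\ldots\wedge dd^cu_n .$$
Writing $u[k]$ for $k$ copies of $u$, the $k$-th Lelong number of $\vp$ is
$$\ell_k(\vp)=M\big(\vp[k],\log\abs{z}[n-k]\big).$$
The Demailly approximants \cite{D92} of $\vp\in\EE(B)$ are the psh functions
\begin{equation}\label{def}
\vp_m=\frac1m\sup\Big\{\log\abs{f} : f\in\mathcal O(B),\ \int_B\abs{f}^2e^{-2m\vp}\,dV\le 1\Big\}.
\end{equation}
The following questions were long open (see \cite{DGZ}).

\begin{conjecture}\label{conj}
Let $\vp\in\EE(B)$.

(a) (Demailly) For $1\le k\le n$, we have $\ell_k(\vp_m)\to\ell_k(\vp)$ as $m\to\infty$.

(b) (Guedj, Rashkovskii) $\ell_1(\vp)=0$ if and only if $\ell_n(\vp)=0$.
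\end{conjecture}

The difficult half of (b) is `only if'. We state an equivalence because \cite[Conjecture 1.1]{KR} prints the other half. Counterexamples are now known, due to Chi Li \cite{Li} for (a) and to Long Li and Xia \cite{LX} for (b). On the positive side, call $\vp$ \emph{toric} if it is a function of $\abs{z_1},\ldots,\abs{z_n}$. Extending a result of Rashkovskii \cite{R13a} on isolated singularities, Kim and Rashkovskii proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{KR}}]\label{toric}
Both parts of Conjecture~\ref{conj} hold for every toric $\vp\in\EE(B)$.
\end{theorem}

Their proof replaces $\vp$ by its indicator and expresses $\ell_k(\vp)$ as a mixed covolume. It then computes the multiplier ideals of $\vp$, converts $\ell_k(\vp_m)$ into a mixed multiplicity and that into another covolume, and passes to the limit in the Newton polyhedra.

We need none of these steps. Monotone convergence makes point masses upper semicontinuous, whereas (a) asks for lower semicontinuity. We turn one into the other by producing psh functions $\eta_m$, increasing to $0$ almost everywhere, such that
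\begin{equation}\label{key}
0\le \ell_k(\vp)-\ell_k(\vp_m)\le \ell_k(\vp+\eta_m)-\ell_k(\vp).
\end{equation}

The other main result of \cite{KR} extends \cite[Lemma 2.1]{DH}. The inequality for mixed covolumes in \cite[Corollary 1.5]{KR} is derived from it there, and we do not repeat that derivation.

\begin{theorem}[{\cite[Theorem 1.4]{KR}}]\label{af}
Let $\Omega\subset\CC^n$ be a bounded hyperconvex domain, $p\in\Omega$ and $u_1,\ldots,u_n\in\EE(\Omega)$. With all masses taken at $p$,
$$ M(u_1,u_2,u_3,\ldots,u_n)^2\le M(u_1,u_1,u_3,\ldots,u_n)\,M(u_2,u_2,u_3,\ldots,u_n).$$
\end{theorem}

In \cite{KR} this is deduced from Cegrell's inequality \cite[Lemma 5.4]{C04} for weighted integrals over the whole domain. That route requires approximants with zero boundary values, integration by parts up to the boundary for nonsmooth functions, and convergence of the global integrals. Our proof uses only smooth forms near $p$. It rests on the identity $dd^c(df\wedge d^cf)=-(dd^cf)^2$ and on the fact that $dd^c$ of a positive current has no positive atom (Lemma~\ref{atom}). The same lemma yields the comparison theorem needed for \eqref{key}.

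The gain is more modest here than for Theorem~\ref{toric}. The positivity we exploit is the one behind Cegrell's inequality, and what disappears is the global theory. In its place we use the gradient bounds in B\l ocki's local description of $\EE$ \cite{B06}, which is also the source of the locality of $\EE$ invoked in \cite{KR}.

Several ingredients have precedents. Lemma~\ref{atom} is an elementary one-point form of a sign property known in the extension theory of positive currents \cite{DEE}, \cite{DS}. Weights that shrink to the characteristic function of a point appear in \cite{C04}, \cite{DH} and \cite{KR}. Lemma~\ref{mean} is Demailly's mean value estimate \cite{D92}, taken on a polydisk; its error term reflects the shift by $(1,\ldots,1)$ in the formula for toric multiplier ideals \cite{G}. Controlling an approximation by a fixed function has an algebraic antecedent in \cite{ELS}, and two-sided bounds on $\vp_m$ underlie \cite{BFJ08} and \cite{R13a}. We have not found the argument by \eqref{key} in the literature.

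Section 2 lists the facts we quote about $\EE$ and proves the lemma on atoms. Sections 3 and 4 contain the proofs of Theorems~\ref{toric} and~\ref{af}.

\section{Preliminaries on the Cegrell class}

\subsection{Mixed Monge-Amp\`ere measures}

We normalize $dd^c=\frac{i}{\pi}\partial\bar\partial$ and put $\omega=dd^c\abs{z}^2$. Weak convergence of measures is tested on continuous functions with compact support. A sequence of positive measures is \emph{locally bounded} if its masses on each compact set are bounded. We use the following standard properties of the class $\EE$ of \cite{C04}.

\begin{itemize}
\item[(C1)] $\EE(\Omega)$ is a convex cone of negative psh functions, containing those with isolated singularities. Membership is a local property. If $u\in\EE$ and $v$ is psh with $u\le v<0$, then $v\in\EE$ \cite{C04}, \cite{B06}.

\item[(C2)] On $\EE$, the positive measure $dd^cu_1\wedge\ldots\wedge dd^cu_n$ is local, symmetric and multilinear. It is the weak limit of the corresponding measures for any smooth psh functions decreasing to the $u_i$ on an open subset \cite{C04}, \cite{B06}. It is also weakly continuous along sequences in $\EE$ that increase almost everywhere to the $u_i$ (\cite[p.~175]{C04}, \cite[Theorem 3.1]{P10}). The mixed statements follow from the unmixed ones by polarization.

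\item[(C3)] If $u\in\EE$ and $u^j$ are negative smooth psh functions decreasing to $u$ on an open subset, then the sequences $G_q(u^j)$, $0\le q\le n-2$, are locally bounded there, where
$$G_q(w)=\abs{w}^{n-q-2}\,dw\wedge d^cw\wedge(dd^cw)^q\wedge\omega^{n-q-1}.$$
This property characterizes $\EE$ \cite[Theorem 1.1]{B06}. For $n=2$ it says that $u\in W^{1,2}_{\mathrm{loc}}$.
\end{itemize}

Let $\DD$ be the cone of psh germs at $0$ which, after subtraction of a constant, lie in $\EE$ of a small ball. The mass $M$ is defined on $\DD^n$. It is unchanged if constants are added to its arguments, or if all of them are composed with the same dilation. From now on $u^j$ denotes the standard regularization of $u$ by convolution, on a fixed small ball around $0$. It is linear and order preserving in $u$, and it decreases to $u$ when $u$ is psh.

\subsection{The sign of a point mass}

\begin{lemma}\label{atom}
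Let $S_j$ be smooth positive $(n-1,n-1)$-forms on a ball $U\subset B$ centered at $0$, with $S_j\wedge\omega$ locally bounded. If $dd^cS_j$ converges weakly to a signed measure $\mu$, then $\mu(\{0\})\le0$.
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty(U)$ with $0\le\theta\le1$ and $\theta=1$ near $0$. For $0<\ep<1$, let
$$\chi_\ep=\theta\,\big(1-\abs{z}^{2\ep}\big).$$
This function is continuous and has integrable second derivatives. On the interior of $\{\theta=1\}$ we have $dd^c\chi_\ep\le0$, since $\abs{z}^{2\ep}$ is psh. On the rest of $\supp\theta$, which is compact and avoids $0$, the function $1-\abs{z}^{2\ep}$ is $O(\ep)$ in $C^2$ norm. Hence $dd^c\chi_\ep\le C\ep\,\omega$, and by Stokes' formula
$$\int\chi_\ep\,dd^cS_j=\int dd^c\chi_\ep\wedge S_j\le C\ep\int_{\supp\theta}S_j\wedge\omega\le C'\ep ,$$
with $C'$ independent of $j$ and $\ep$. Thus $\int\chi_\ep\,d\mu\le C'\ep$. As $\ep\to0$, the functions $\chi_\ep$ tend boundedly to the characteristic function of $\{0\}$.
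\end{proof}

A first consequence is Demailly's comparison theorem \cite{D93}, in the form given for $\EE$ in \cite[Lemma 4.1]{ACCP}. It is needed only for Theorem~\ref{toric}.

\begin{proposition}\label{comp}
If $v,u_1,\ldots,u_n\in\DD$ and $u_1\le v+O(1)$ near $0$, then
$$M(v,u_2,\ldots,u_n)\le M(u_1,u_2,\ldots,u_n).$$
\end{proposition}

\begin{proof}
We may assume that all the functions are negative and that $u_1\le v$. By (C2), it suffices to apply Lemma~\ref{atom} to
$$S_j=(v^j-u_1^j)\,dd^cu_2^j\wedge\ldots\wedge dd^cu_n^j\ge0 .$$
To check the mass bound, put $w=u_1^j+\ldots+u_n^j$ and $A_q=\abs{w}^{n-q}(dd^cw)^q\wedge\omega^{n-q}$, so that $S_j\wedge\omega\le A_{n-1}$. The measures $A_0$ are locally bounded in $j$ because psh functions lie in $L^n_{\mathrm{loc}}$. For $k=n-q\ge2$ we have
$$kA_{q+1}=k(k-1)\,G_q(w)-dd^c\big(\abs{w}^k(dd^cw)^q\wedge\omega^{k-1}\big).$$
Integrated against a cutoff function $\theta$, the last term is at most $C_\theta\int_{\supp\theta}A_q$ in absolute value. By (C3) and induction on $q$, the measures $A_{n-1}$ are locally bounded.
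\end{proof}

\section{Proof of Theorem~\ref{toric}}

Let $\vp\in\EE(B)$ be toric. On the ball $\frac12B$, consider the negative psh functions
$$\psi(z)=\vp(2z),\qquad L(z)=\log\abs{z_1\cdots z_n}.$$
Since $\log\abs{2z}=\log\abs{z}+\log2$, we have $\ell_k(\psi)=\ell_k(\vp)$. We first bound $\vp_m$ from both sides.

\begin{lemma}\label{mean}
On $\frac12B$ we have $\vp\le\vp_m+O(1)$ and $\vp_m+\frac1mL\le\psi$.
\end{lemma}

\begin{proof}
The first inequality is Demailly's \cite[Proposition 3.1]{D92} and holds for every psh function; Remark~\ref{OT} gives a direct proof in our case.

For the second, we may assume $z_1\cdots z_n\neq0$. Let $P$ be the polydisk with center $z$ and radii $\abs{z_1},\ldots,\abs{z_n}$. Its points satisfy $\abs{w_i}\le2\abs{z_i}$ for all $i$. Hence $P\subset B$, and $\vp\le\vp(2z)$ on $P$ by the maximum principle, as $\vp$ is toric. For $f$ as in \eqref{def}, the mean value inequality gives
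$$\pi^n\abs{z_1\cdots z_n}^2\abs{f(z)}^2\le\int_P\abs{f}^2dV\le e^{2m\vp(2z)}.$$
Now take logarithms and the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
(a) Put
$$\eta_m=\max\Big\{\psi,\ \frac1mL\Big\}.$$
By (C1), $\vp_m\in\DD$ and $\eta_m\in\EE(\frac12B)$. The sequence $\eta_m$ increases to $0$ off the coordinate hyperplanes. Since $\vp_m$ is bounded above near $0$, Lemma~\ref{mean} shows that
$$\vp\le\vp_m+O(1),\qquad \vp_m+\eta_m\le\psi+O(1).$$
By Proposition~\ref{comp}, applied to one argument at a time,
$$\ell_k(\vp_m)\le\ell_k(\vp)=\ell_k(\psi)\le\ell_k(\vp_m+\eta_m).$$
We expand the last term and use Proposition~\ref{comp} again to replace $\vp_m$ by $\vp$:
\begin{align*}
0\le\ell_k(\vp)-\ell_k(\vp_m)
&\le\sum_{i=1}^k\binom ki M\big(\eta_m[i],\vp_m[k-i],\log\abs{z}[n-k]\big)\\
&\le\sum_{i=1}^k\binom ki M\big(\eta_m[i],\vp[k-i],\log\abs{z}[n-k]\big)\\
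&=\ell_k(\vp+\eta_m)-\ell_k(\vp).
\end{align*}
This is \eqref{key}. Now $\vp+\eta_m$ increases to $\vp$ almost everywhere, so the corresponding mixed measures converge weakly by (C2). The mass of a compact set is upper semicontinuous under weak convergence of positive measures. Therefore $\limsup_m\ell_k(\vp+\eta_m)\le\ell_k(\vp)$, and (a) follows.

(b) Suppose $\ell_1(\vp)=0$, and fix $m$. The functions $f$ in \eqref{def} are uniformly bounded near $0$. If they all vanished at $0$, the Schwarz lemma would give
$$\vp\le\vp_m+O(1)\le\tfrac1m\log\abs{z}+O(1),$$
and hence $\ell_1(\vp)\ge1/m$. So $f(0)\ne0$ for one of them, and $\vp_m$ is bounded near $0$. Comparison with a constant gives $\ell_n(\vp_m)=0$. By (a), $\ell_n(\vp)=0$.

Conversely, Theorem~\ref{af}, whose proof does not use this section, gives $\ell_k(\vp)^2\le\ell_{k-1}(\vp)\,\ell_{k+1}(\vp)$ for $1\le k<n$. Thus $\ell_n(\vp)=0$ forces $\ell_{n-1}(\vp)=\ldots=\ell_1(\vp)=0$.
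\end{proof}

\begin{remark}
The mixed version in \cite[Remark 1.3]{KR} has the same proof. Let $u_1,\ldots,u_n\in\EE(B)$ be toric, with approximants $u_{i,m}$, and put $\eta_{i,m}=\max\{u_i(2z),L/m\}$. The argument above gives
\begin{align*}
0&\le M(u_1,\ldots,u_n)-M(u_{1,m},\ldots,u_{n,m})\\
&\le M(u_1+\eta_{1,m},\ldots,u_n+\eta_{n,m})-M(u_1,\ldots,u_n)\longrightarrow0 .
\end{align*}
\end{remark}

\begin{remark}\label{OT}
Demailly's lower bound for $\vp_m$ comes from the Ohsawa-Takegoshi theorem, but for toric $\vp$ one monomial suffices. Fix $z\in B$ with all $\tau_i=\abs{z_i}^2>0$. Since $\vp(w)$ is convex and increasing in the variables $\log\abs{w_i}$, there are $s_i\ge0$ with
$$m\vp(w)\ge m\vp(z)+\sum_i s_i\log\abs{w_i/z_i}.$$
Choose integers $a_i$ such that $x_i=a_i+1-s_i$ lies in $[\tau_i,\tau_i+1)$; then $a_i\ge0$. Use a multiple of $w^a$ in \eqref{def}, and bound its norm by an integral over the unit polydisk. This gives
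$$e^{2m\vp_m(z)}\ge e^{2m\vp(z)}\prod_i\frac{x_i\,\tau_i^{\,x_i-1}}{\pi}.$$
Each numerator is at least $x_i^{x_i}$ if $x_i\le1$ and at least $\tau_i^{\tau_i}$ otherwise, so it exceeds $1/2$. Hence $\vp_m\ge\vp-\frac{n}{2m}\log2\pi$ almost everywhere, and so everywhere, both sides being psh.
\end{remark}

\section{Proof of Theorem~\ref{af}}

After a translation, $p=0$. Fix $t>0$ and consider the smooth objects
$$f=u_1^j-t\,u_2^j,\qquad T=dd^cu_3^j\wedge\ldots\wedge dd^cu_n^j,\qquad S_j=df\wedge d^cf\wedge T ,$$
with $T=1$ if $n=2$. The form $S_j$ is positive and
$$dd^cS_j=-(dd^cf)^2\wedge T.$$

To bound its mass, write $f=a^j-b^j$, where
$$a=u_1+u_3+\ldots+u_n,\qquad b=tu_2+u_3+\ldots+u_n$$
belong to $\EE$. We have $df\wedge d^cf\le2\,da^j\wedge d^ca^j+2\,db^j\wedge d^cb^j$, and $T$ is dominated by both $(dd^ca^j)^{n-2}$ and $(dd^cb^j)^{n-2}$. Therefore
$$S_j\wedge\omega\le2\,G_{n-2}(a^j)+2\,G_{n-2}(b^j),$$
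which is locally bounded by (C3).

By (C2), $dd^cS_j$ converges weakly to $-(dd^cu_1-t\,dd^cu_2)^2\wedge dd^cu_3\wedge\ldots\wedge dd^cu_n$. Writing $M_{ik}=M(u_i,u_k,u_3,\ldots,u_n)$, we obtain from Lemma~\ref{atom}
$$M_{11}-2tM_{12}+t^2M_{22}\ge0 .$$
This also holds for $t\le0$, since the masses are nonnegative. The discriminant is therefore nonpositive, that is, $M_{12}^2\le M_{11}M_{22}$. \qed

\end{document}
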